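# A short proof of the Macerato–Taylor equivalence for the real affine Grassmannian of PGL(2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macerato and Taylor identified a block of equivariant perverse sheaves on the affine Grassmannian of $\mathrm{PGL}_2(\mathbb R)$ with the principal block of quantum $\mathrm{SL}_2$ at a primitive fourth root of unity. We give an elementary proof. We show directly that the odd-dimensional real Schubert varieties are rational homology manifolds. The simple perverse sheaves are therefore constant sheaves, and the equivalence follows from a few long exact sequences.

## 1. Statement and context

Let $k$ be a field of characteristic $0$. Put $G=\mathrm{PGL}_2$, $O=\mathbb R[[t]]$, $K=\mathbb R((t))$ and $\mathrm{Gr}=G_K/G_O$. The $G_O$-orbits are the manifolds $\mathrm{Gr}^n$ of dimension $n\ge0$. Write
$$U_m=\mathrm{Gr}^{2m+1},\qquad X_m=\overline{U_m}=U_0\cup\dots\cup U_m,\qquad X_{-1}=\emptyset .$$
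The $X_m$ are real projective varieties, and their union is the component $\mathrm{Gr}^{\rm odd}$. Each orbit carries two irreducible equivariant local systems: the constant sheaf $k^+=k$, and its twist $k^-$ by the sign character of $\pi_0(G_O)=\mathbb Z/2$.

As in [MT], complexes on $\mathrm{Gr}^{\rm odd}$ are graded by half-integers. A complex is *perverse* if its $*$- and $!$-restrictions to $U_m$ lie in degrees $\le -m-\frac12$ and $\ge -m-\frac12$ respectively. Up to a global shift this is a perverse t-structure in the sense of [BBD]. The category $\mathrm{Perv}_{G_O}(\mathrm{Gr}^{\rm odd})$ has finite length, and its simple objects are the intermediate extensions $L(2m+1)^\pm$ of $k^\pm_{U_m}[m+\frac12]$. Let $\mathrm{Perv}_{G_O}(\mathrm{Gr}^{\rm odd})^+$ be the full subcategory of objects whose composition factors all have sign $+$.

Let $\mathrm{Rep}_i(\mathrm{SL}_2)$ be the category of finite-dimensional type 1 modules over Lusztig's quantum group at a primitive fourth root of unity $i$. Its principal block $\mathrm{Rep}_i(\mathrm{SL}_2)^{\rm even}$ consists of the modules with even weights.

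**Theorem A** (Macerato–Taylor [MT, §5.3]). *There is an equivalence of $k$-linear abelian categories*
$$\mathrm{Perv}_{G_O}(\mathrm{Gr}^{\rm odd})^+\simeq \mathrm{Rep}_i(\mathrm{SL}_2)^{\rm even}.$$

### Previous work

The proof in [MT] is the only one I know of. It computes the maps between projective objects on both sides. On the geometric side it uses:

- semi-infinite orbits and the exactness of Nadler's character functor [Na];
- Nadler's specialization functor from the complex affine Grassmannian, and the Clebsch–Gordan rule in the complex Satake category;
- the exactness and rigidity of convolution, and its description as a fusion product;
- a real analytic version of Braden's hyperbolic localization theorem;
- the theory of highest weight categories and BGG reciprocity.

Chen and Yi [CY] prove general parity vanishing results for the IC complexes, and refer to [MT] for the relation with quantum $\mathrm{SL}_2$. The quantum side is classical. It is governed by a zigzag quiver [AT], whose finite versions appear in [KS] and describe Schubert-constructible perverse sheaves on complex projective space [Br].

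### What is new

We use none of the tools listed above, and no result of [MT] or [Na]. They are replaced by a direct proof of the following statement.

**Theorem B.** *Each $X_m$ is an orientable $k$-homology manifold: its dualizing complex is isomorphic to $k_{X_m}[2m+1]$.*

Theorem B can be recovered from the composition series in [MT, §4.1], but those are obtained there from the machinery above. Our proof (§2) uses one explicit map $S^2\times X_{m-1}\to X_m$ and the binomial theorem.

The deduction of Theorem A in §4 is also new. It uses only the general formalism of equivariant sheaves [BBD, BL] and never leaves the odd component. The last step, comparing projectives, follows [MT] in outline, and we prove it in full (§3 and §5). The auxiliary results of [MT] on convolution and on the even component are neither needed nor reproved.

## 2. Proof of Theorem B

In this section sheaves are not equivariant, cohomology has coefficients in $k$, and functors are derived.

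### 2.1. Reduced words

The set $\mathrm{Gr}$ of homothety classes of lattices in $K^2$ is the vertex set of a tree on which $G_K$ acts [Se, Ch. II, §1]. The orbit $\mathrm{Gr}^n$ is the set of vertices at distance $n$ from $o=[O^2]$. The neighbours of $o$ form $\mathbb{RP}^1$.

For $\theta\in\mathbb T=\mathbb R/\mathbb Z$ let $r_\theta\in \mathrm{PGL}_2(\mathbb R)$ be rotation through the angle $\pi\theta$. Put
$$s_\theta=r_\theta\begin{pmatrix}0&1\\ t&0\end{pmatrix}r_\theta^{-1}\in G_K,\qquad \epsilon=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Then $s_\theta^2=1$, and $\theta\mapsto s_\theta o$ is a bijection from $\mathbb T$ to the neighbours of $o$. So the walks starting at $o$ are exactly the sequences
$$o,\quad s_{\theta_1}o,\quad s_{\theta_1}s_{\theta_2}o,\quad\dots,$$
and a walk backtracks exactly where $\theta_j=\theta_{j+1}$. Hence each point of $\mathrm{Gr}^n$ is uniquely a *reduced word*
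$$s_{\theta_1}\cdots s_{\theta_n}o,\qquad \theta_j\ne\theta_{j+1}.$$
(This is a rank one case of the familiar factorization of polynomial loops; compare [Mi].)

The word map $\mathbb T^{2m+1}\to X_m$ is a continuous surjection of compact Hausdorff spaces, so $X_m$ is connected. It is bijective over $U_m$, hence a homeomorphism there. Taking $\theta_1$ and the successive differences as coordinates gives
$$U_m\cong\mathbb T\times(0,1)^{2m},\qquad H^j_c(U_m)=\begin{cases}k& j=2m,\ 2m+1,\\ 0&\text{otherwise.}\end{cases}\tag{1}$$
The rotation $r_c$ adds $c$ to every $\theta_j$, and $\epsilon$ changes the sign of every $\theta_j$.

### 2.2. Multiplication by a sphere

Let $\Sigma$ be the 2-sphere obtained from $\mathbb T\times[0,1]$ by collapsing each boundary circle to a pole. Since $s_\theta s_{\theta+h}=1$ for $h=0,1$, we have for each $m\geq1$ a continuous map
$$\mu_m:\Sigma\times X_{m-1}\to X_m,\qquad ((\theta,h),w)\mapsto s_\theta s_{\theta+h}\,w .$$

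**Lemma 1.** *There is a distinguished triangle*
$$k_{X_m}\to\mu_{m*}k\to k_{X_{m-2}}[-2]\to .$$

*Proof.* Let $w=s_{\theta_1}\cdots s_{\theta_n}o\in X_m$ be a reduced word. The fibre over $w$ is the set of $(\theta,h)\in\Sigma$ such that
$$s_{\theta+h}\,s_\theta\, s_{\theta_1}\cdots s_{\theta_n}o$$
has reduced length at most $2m-1$.

- If $n=2m+1$, two cancellations are needed. The fibre is the point $\theta=\theta_1$, $\theta+h=\theta_2$.
- If $n=2m-1$, one cancellation is needed. The fibre is the closed arc $\theta=\theta_1$ joining the poles.
- If $n\le 2m-3$, there is no condition. Thus $\mu_m$ is a trivial $\Sigma$-bundle over $X_{m-2}$.

By proper base change, the cohomology sheaves of $\mu_{m*}k$ are $k_{X_m}$ in degree $0$, $k_{X_{m-2}}$ in degree $2$, and zero otherwise. ∎

### 2.3. The cohomology ring

**Lemma 2.** *We have $H^*(X_m)=k[a,u]/(a^2,u^{m+1})$, with $\deg a=1$ and $\deg u=2$. In particular, cup product into $H^{2m+1}(X_m)\cong k$ is a perfect pairing.*

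*Proof.* By Lemma 1, $\mu_1^*:H^*(X_1)\to H^*(\Sigma\times X_0)$ is an isomorphism. Let $a\in H^1(X_1)$ correspond to a generator of $H^1$ of the circle $X_0$. Let $u\in H^2(X_1)$ correspond to a generator $v$ of $H^2(\Sigma)$.

By (1) and the long exact sequences of the pairs $(X_l,X_{l-1})$, the group $H^j(X_m)$ has dimension at most $1$, and it vanishes for $j>2m+1$. The same sequences show that $H^j(X_m)\to H^j(X_1)$ is bijective for $j\le2$ and $m\ge1$. So $a$ and $u$ define classes on all the $X_m$, compatible with restriction. It remains to show that $au^m\neq0$ on $X_m$, which is clear for $m=0$.

The map $\mu_m$ restricts to the inclusion on $\{\text{pole}\}\times X_{m-1}$, and to $\mu_1$ on $\Sigma\times X_0$. By the Künneth formula, $\mu_m^*a=a$ and $\mu_m^*u=u+v$. Since $v^2=0$, and $au^m=0$ on $X_{m-1}$, we obtain
$$\mu_m^*(au^m)=a(u+v)^m=m\,v\,au^{m-1}.$$
This is nonzero by induction, because $k$ has characteristic $0$. ∎

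### 2.4. From global to local Poincaré duality

Put $C_m=k_{X_m}[m+\frac12]$, and let $D$ be Verdier duality. Theorem B says that $DC_m\cong C_m$. This holds for $C_{-1}=0$ and for the circle $X_0$. Let $m\ge1$ and argue by induction.

The space $\Sigma\times X_{m-1}$ is a compact orientable $k$-homology manifold of dimension $2m+1$. Hence $\mathcal E=\mu_{m*}k[m+\frac12]$ is self-dual. Lemma 1 gives a map $\alpha:C_m\to \mathcal E$ with cone $C_{m-2}$. Its dual has cone $DC_{m-2}[1]\cong C_{m-2}[1]$. Let $Q$ be the cone of the composite
$$\phi:\ C_m\xrightarrow{\ \alpha\ }\mathcal E\cong D\mathcal E\xrightarrow{\ D\alpha\ }DC_m .$$
The octahedral axiom gives a distinguished triangle
$$C_{m-2}\xrightarrow{\ c\ }C_{m-2}\to Q\to .$$
We must show that $Q=0$. This is clear if $m=1$. If $m\ge2$, then $c$ is a scalar, because $X_{m-2}$ is connected.

Since $Q$ is supported on $X_{m-2}$, the map $\phi$ is nonzero. By Verdier duality, $\mathrm{Hom}(C_m,DC_m)$ is the dual of $H^{2m+1}(X_m)$, so $\phi$ corresponds to a nonzero functional $\lambda$ on that group. The map induced by $\phi$ on hypercohomology is, up to sign,
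$$H^j(X_m)\to H^{2m+1-j}(X_m)^\vee,\qquad b\mapsto\lambda(b\cup-).$$
By Lemma 2 it is bijective, so $Q$ has zero hypercohomology. Therefore the scalar $c$ acts invertibly on $H^*(X_{m-2})\neq0$. Thus $c\ne0$ and $Q=0$. This proves Theorem B. ∎

The scalar $c$ plays the role of the intersection form of a semismall map in [dCM].

## 3. A criterion for the zigzag category

Let $Z$ be the $k$-linear category with objects $0,1,2,\dots$, generated by arrows $x_m:m\to m+1$ and $y_m:m+1\to m$ subject to
$$x_{m+1}x_m=0,\qquad y_my_{m+1}=0,\qquad x_my_m=y_{m+1}x_{m+1}\qquad(m\ge0).$$
Let $\mathrm{mod}\,Z$ be the category of right $Z$-modules of finite total dimension. The following lemma abstracts the argument of [MT, §4.5].

**Lemma 3.** *Let $\mathcal A$ be a $k$-linear abelian category of finite length whose simple objects are $L_0,L_1,\dots$. Put $L_{-1}=0$. Suppose there are projective objects $P_m$, for $m\ge0$, such that*

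- (a) $\dim\mathrm{Hom}(P_m,L_l)=\delta_{ml}$;
- (b) $[P_m]=[L_{m-1}]+2[L_m]+[L_{m+1}]$ *in the Grothendieck group;*
- (c) $\mathrm{Hom}(L_{m\pm1},P_m)=0$.

*Then $\mathcal A\simeq\mathrm{mod}\,Z$.*

*Proof.* By (a), $\dim\mathrm{Hom}(P_m,M)$ is the multiplicity of $L_m$ in $M$. By (b), $\mathrm{Hom}(P_m,P_l)$ therefore has dimension $2$ if $l=m$, dimension $1$ if $l=m\pm1$, and is zero otherwise. Choose nonzero maps $x_m:P_m\to P_{m+1}$ and $y_m:P_{m+1}\to P_m$. The first two relations hold automatically.

Let $l=m\pm1\ge0$, and let $f:P_l\to P_m$ and $g:P_m\to P_l$ be the chosen maps. The image of $f$ contains a simple subobject of $P_m$, which is $L_m$ by (b) and (c). So there is a nonzero map $P_m\to\operatorname{im}f$. It lifts to $P_l$, and the lift is a multiple of $g$. Hence $fg\neq0$.

Since $\mathrm{Hom}(P_l,L_m)=0$, the map $fg$ spans the one-dimensional kernel of $\mathrm{End}(P_m)\to\mathrm{Hom}(P_m,L_m)$. So we can rescale $y_1,y_2,\dots$ in turn to obtain the third relation.

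In $Z$ all paths of length three vanish. Its morphisms are thus spanned by the identities, the $x_m$, the $y_m$ and the $y_mx_m$. Their images form bases of the spaces $\mathrm{Hom}(P_m,P_l)$. Hence $Z$ is the full subcategory of $\mathcal A$ on the $P_m$.

The functor $M\mapsto\bigoplus_m\mathrm{Hom}(P_m,M)$ is exact. It identifies finite sums of the $P_m$ with finite sums of representable $Z$-modules. On both sides these sums are projective, and every object is the cokernel of a map between them. So the functor is an equivalence. ∎

To prove Theorem A, we check the hypotheses of Lemma 3 for both categories.

## 4. The perverse sheaves

We now work in the $G_O$-equivariant derived category and write $\mathrm{Hom}^j(A,B)=\mathrm{Hom}(A,B[j])$. For perverse sheaves, $\mathrm{Hom}^1$ is $\mathrm{Ext}^1$. Let $\Delta_m$, $L_m$ and $\nabla_m$ be the $!$-, intermediate and $*$-extensions of $k_{U_m}[m+\frac12]$. Thus $L_m=L(2m+1)^+$.

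### 4.1. Standard and costandard objects

Give $C_m$ the trivial equivariant structure. By Theorem B, $DC_m$ is $C_m$ twisted by a character of $\pi_0(G_O)$. This character records the action on the orientation of $U_m$. The element $\epsilon$ negates all $2m+1$ angles, so it reverses orientation. Hence the twisted duality $\mathbb D=k^-\otimes D$ fixes every $C_m$, and exchanges $\Delta_m$ with $\nabla_m$.

For $l<m$, the $*$-restriction of $C_m$ to $U_l$ lies in degree $-m-\frac12<-l-\frac12$. By duality its $!$-restriction lies in degrees $>-l-\frac12$. These conditions characterize the intermediate extension [BBD, 2.1.9], so
$$L_m=C_m=k_{X_m}[m+\tfrac12].$$

The decomposition $X_m=U_m\sqcup X_{m-1}$ gives a triangle $C_{m-1}\to\Delta_m\to C_m\to$. Therefore $\Delta_m$ is perverse, and so is $\nabla_m=\mathbb D\Delta_m$. We obtain exact sequences
$$0\to L_{m-1}\to\Delta_m\to L_m\to0,\qquad 0\to L_m\to\nabla_m\to L_{m-1}\to0.\tag{2}$$

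### 4.2. Vanishing statements

The group $G_O$ acts on $X_m$ through a Lie group $\mathrm{PGL}_2(O/t^N)$. This group deformation retracts onto $\mathrm{PO}(2)=\langle r_\theta,\epsilon\rangle$, so equivariant cohomology can be computed with $\mathrm{PO}(2)$. By (1), the equivariant map $\theta_1:U_m\to\mathbb T=\mathrm{PO}(2)/\langle\epsilon\rangle$ is a homotopy equivalence. Hence
$$H^*_{G_O}(U_m,k^\pm)=H^*(\mathbb Z/2,k^\pm).$$
This is $k$ in degree $0$ for the sign $+$, and zero for the sign $-$. By adjunction and base change,
$$\begin{aligned}\mathrm{Hom}^*(\Delta_m,M)&=k\ \text{ in degree }0&&\text{for }M=\Delta_m,\ L_m,\ \nabla_m,\\ \mathrm{Hom}^*(\Delta_m,\nabla_l)&=0&&\text{for }l\neq m.\end{aligned}\tag{3}$$
Since $L_l\subset\nabla_l$, it follows that $\dim\mathrm{Hom}(\Delta_m,L_l)=\delta_{ml}$.

As $L_m$ is a shifted constant sheaf on the compact space $X_m$, there is a spectral sequence $H^p(BG_O,H^q_c(U_m))\Rightarrow\mathrm{Hom}^{p+q}(L_m,\Delta_m)$. So (1) gives
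$$\mathrm{Hom}^j(L_m,\Delta_m)=0\qquad\text{for }j<2m.\tag{4}$$

### 4.3. The projective objects

Apply $\mathrm{Hom}^*(\Delta_m,-)$ to the two sequences (2) with index $m+1$. By (3),
$$\mathrm{Ext}^1(\Delta_m,\Delta_{m+1})\cong\mathrm{Ext}^1(\Delta_m,L_{m+1})\cong\mathrm{Hom}(\Delta_m,L_m)=k.$$
Define $P_m$ as the nonsplit extension
$$0\to\Delta_{m+1}\to P_m\to\Delta_m\to0.$$
By (2), it lies in $\mathrm{Perv}_{G_O}(\mathrm{Gr}^{\rm odd})^+$ and satisfies (b).

*Condition (a).* By the first isomorphism above, the pushout of this extension along $\Delta_{m+1}\to L_{m+1}$ does not split. Equivalently, that map does not extend to $P_m$. So every map $P_m\to L_l$ kills $\Delta_{m+1}$, and $\mathrm{Hom}(P_m,L_l)=\mathrm{Hom}(\Delta_m,L_l)$ has dimension $\delta_{ml}$.

*Projectivity.* By (3), $\mathrm{Ext}^1(P_m,\nabla_l)=0$ and $\dim\mathrm{Hom}(P_m,\nabla_l)=\delta_{m,l}+\delta_{m+1,l}$. Thus (2) gives an exact sequence
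$$0\to\mathrm{Hom}(P_m,L_l)\to\mathrm{Hom}(P_m,\nabla_l)\to\mathrm{Hom}(P_m,L_{l-1})\to\mathrm{Ext}^1(P_m,L_l)\to0 .$$
The first three terms have dimensions $\delta_{m,l}$, $\ \delta_{m,l}+\delta_{m+1,l}$ and $\delta_{m+1,l}$. So $\mathrm{Ext}^1(P_m,L_l)=0$ for every $l$, and $P_m$ is projective.

*Condition (c).* The object $L_{m+1}$ has no nonzero map to $\Delta_{m+1}$ by (4), and none to $\Delta_m$ by (2). Hence $\mathrm{Hom}(L_{m+1},P_m)=0$.

Now let $m\ge1$, and suppose that $L_{m-1}$ embeds in $P_m$. It meets $\Delta_{m+1}$ trivially by (2), so $P_m/L_{m-1}$ is an extension of $L_m$ by $\Delta_{m+1}$. The first sequence in (2) gives an exact sequence
$$\mathrm{Hom}^1(\Delta_{m+1},\Delta_{m+1})\to\mathrm{Ext}^1(L_m,\Delta_{m+1})\to\mathrm{Hom}^2(L_{m+1},\Delta_{m+1}).$$
The left term vanishes by (3). The right term vanishes by (4), since $2<2m+2$. So the extension splits. Then $P_m$ surjects onto $\Delta_{m+1}$, hence onto $L_{m+1}$, contradicting (a).

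Lemma 3 now gives
$$\mathrm{Perv}_{G_O}(\mathrm{Gr}^{\rm odd})^+\simeq\mathrm{mod}\,Z.\tag{5}$$

**Remark.** The splitting of $\mathrm{Perv}_{G_O}(\mathrm{Gr}^{\rm odd})$ into its $+$ and $-$ parts also follows. By §4.2, $\mathrm{Hom}^*(\Delta_m,\nabla_l\otimes k^-)=0$ for all $m$ and $l$. By (2) and induction, $\mathrm{Hom}^*(L_m,L_l\otimes k^-)=0$. Twisting by $k^-$ gives the vanishing in the other direction.

## 5. The quantum group

This side is well known, and the projectives below are the ones used in [MT, §5.2]. Assume first that $i\in k$. We use only the following basic facts; see [APW], [Lu], and [AT, §2] for explicit formulas.

- The category $\mathrm{Rep}_i(\mathrm{SL}_2)$ is rigid monoidal. Its objects are graded by weights, characters are multiplicative, and the divided powers $E^{(j)},F^{(j)}$ shift weights by $\pm2j$.
- For $n\ge0$, the Weyl module $W(n)$ has a basis $e_j=F^{(j)}e_0$, $0\le j\le n$. The vector $e_j$ has weight $n-2j$, and $E^{(j)}e_j={n\brack j}e_0$.
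- Every finite-dimensional module generated by a highest weight vector of weight $n$ is a quotient of $W(n)$. Each $W(n)$ has a unique simple quotient $S(n)$, and these are all the simple modules.

*Simple modules.* The vector $e_j$ survives in $S(n)$ exactly when the quantum binomial ${n\brack j}$ is nonzero at $q=i$. For $r>0$, the quantum integer $[r]$ has a simple zero at $i$ if $r$ is even, and no zero there if $r$ is odd. So ${n\brack j}$ vanishes to order
$$\lfloor n/2\rfloor-\lfloor j/2\rfloor-\lfloor (n-j)/2\rfloor ,$$
which is positive exactly when $n$ is even and $j$ is odd. Thus $S(2m+1)=W(2m+1)$, while $S(2m)$ has the weights $2m,2m-4,\dots,-2m$, each once.

Put $V=S(1)$. Comparing characters, we see that every $S(n)$ is self-dual and that
$$S(2l)\otimes V\cong S(2l+1).\tag{6}$$

*Modules with odd weights are semisimple.* Consider an extension $0\to S(n')\to M\to S(n)\to0$ with $n,n'$ odd. Dualizing if necessary, assume $n\ge n'$. Lift the highest weight vector of $S(n)$ to a vector of weight $n$ in $M$. The lift is a highest weight vector, so it generates a quotient of $W(n)=S(n)$. This splits the extension.

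*Projectives.* Put $L_m=S(2m)$ and $P_m=S(2m+1)\otimes V$. For $M$ with even weights, the self-duality of $V$ gives
$$\mathrm{Hom}(P_m,M)\cong\mathrm{Hom}(S(2m+1),M\otimes V),\qquad \mathrm{Hom}(M,P_m)\cong\mathrm{Hom}(M\otimes V,S(2m+1)).$$
Since $M\otimes V$ has odd weights, the first functor is exact, so $P_m$ is projective. Taking $M=L_l$ and using (6) gives (a) and (c). Finally, writing characters in a variable $z$, (6) gives
$$\operatorname{ch}P_m=(z^2+2+z^{-2})\operatorname{ch}L_m=\operatorname{ch}L_{m-1}+2\operatorname{ch}L_m+\operatorname{ch}L_{m+1},$$
which is (b).

*Fields not containing $i$.* The relations defining type 1 weight modules involve only quantum binomials [Lu, §23.1], and these are integers at $q=i$. So the abelian category $\mathrm{Rep}_i(\mathrm{SL}_2)$ and its simple objects $S(n)$ are defined over any $k$ of characteristic $0$.

If $i\notin k$, construct $P_m$ over $k(i)$ and regard it as a module $P$ over $k$. Restriction of scalars is both left and right adjoint to extension of scalars. So $P$ is projective, and
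$$\dim\mathrm{Hom}(P,L_l)=\dim\mathrm{Hom}(L_l,P)=2\delta_{ml}.$$
Hence $P$ is the sum of two copies of the projective cover of $L_m$. The composition multiplicities of $P$ are twice those in (b), so this cover satisfies (a), (b) and (c).

In all cases Lemma 3 gives $\mathrm{Rep}_i(\mathrm{SL}_2)^{\rm even}\simeq\mathrm{mod}\,Z$. Together with (5), this proves Theorem A. ∎

## References

[APW] H. H. Andersen, P. Polo, K. Wen, *Representations of quantum algebras*, Invent. Math. 104 (1991), 1–59.

[AT] H. H. Andersen, D. Tubbenhauer, *Diagram categories for $U_q$-tilting modules at roots of unity*, Transform. Groups 22 (2017), 29–89.

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BL] J. Bernstein, V. Lunts, *Equivariant Sheaves and Functors*, Lecture Notes in Math. 1578, Springer, 1994.

[Br] T. Braden, *Perverse sheaves on Grassmannians*, Canad. J. Math. 54 (2002), 493–532.

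[CY] T.-H. Chen, L. Yi, *Singularities of orbit closures in loop spaces of symmetric varieties*, arXiv:2310.20006.

[dCM] M. A. de Cataldo, L. Migliorini, *The hard Lefschetz theorem and the topology of semismall maps*, Ann. Sci. École Norm. Sup. 35 (2002), 759–772.

[KS] M. Khovanov, P. Seidel, *Quivers, Floer cohomology, and braid group actions*, J. Amer. Math. Soc. 15 (2002), 203–271.

[Lu] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

[Mi] S. A. Mitchell, *Quillen's theorem on buildings and the loops on a symmetric space*, Enseign. Math. 34 (1988), 123–166.

[MT] M. Macerato, J. Taylor, *The real affine Grassmannian and quantum SL(2)*, arXiv:2408.00931.

[Na] D. Nadler, *Perverse sheaves on real loop Grassmannians*, Invent. Math. 159 (2005), 1–73.

[Se] J.-P. Serre, *Trees*, Springer, 1980.
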